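\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=160mm, totalheight=247mm]{geometry}
\usepackage[colorlinks=true, linkcolor=purple, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\sbase}{\sigma_\textup{base}}
\newcommand{\srule}{\sigma_\textup{rule}}
\newcommand{\ws}{\omega_\sigma}
\newcommand{\trans}[2]{\xrightarrow{\,#1\mid#2\,}}

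\newcommand{\tooth}[4]{\draw[thick] (#1,#2) -- ++(1,0) -- ++(0,{#3}) -- ++(1,0)
  -- ++(0,{-(#3)-(#4)}) -- ++(1,0) -- ++(0,{#4}) -- ++(1,0);}
\newcommand{\block}[4]{\tooth{#1}{#2}{#4}{3-#3}\tooth{#1+4}{#2}{3-#4}{#3}}

\title{\textbf{A direct proof that consistency of\\ combinatorial substitutions is undecidable}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A two-dimensional combinatorial substitution sends symbols to patterns
and uses local rules to position these patterns.
The rules may contradict each other, or may put two patterns in the same place.
Jolivet and Kari deduced the undecidability of both defects
from the undecidability of the cycle tiling problem for Wang tiles.

We give a short proof that starts from the halting problem and uses no tilings.
It rests on one explicit lattice walk, and it gives both results
for domino-to-domino substitutions,
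even when the other defect is known to be absent.
\end{abstract}

\section{Introduction}

A substitution on words, such as $0 \mapsto 01$, $1 \mapsto 0$,
is determined by the images of the letters,
since these images are simply written one after the other.
In $\bbZ^2$, images of arbitrary shapes have no such natural arrangement.
A \emph{combinatorial substitution} therefore comes with \emph{concatenation rules},
which prescribe the offset between the images of two nearby cells.
The image of a pattern is assembled by moving from cell to cell and adding up the offsets.
This can go wrong in two ways.
\begin{enumerate}
\itemsep=0pt \parskip=0pt
\item Two routes to the same cell may give different offsets:
the substitution is \emph{inconsistent}.
\item The images of two cells may meet: the substitution is \emph{overlapping}.
\end{enumerate}

These substitutions come from \cite{ABS04, Fer07}.
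Jolivet and Kari \cite{JK12} proved that neither defect can be detected by an algorithm.
Their proofs are reductions from the weak cycle tiling problem,
so the task of simulating a machine is left to \cite{Kar02},
where that problem is shown to be undecidable.

We prove both results directly (Theorems~\ref{theo:cons} and~\ref{theo:over}),
in the strongest forms stated in \cite{JK12}.
This includes overlapping for consistent domino-to-domino substitutions,
which is announced there without proof.
Apart from textbook facts on regular languages,
we use only the undecidability of the halting problem \cite{HU79}.

The idea is to draw a computation as a zigzag, with one row per step.
The rows carry teeth built from the walk
\[
\dE\, \dN^{a}\, \dE\, \dS^{a+b}\, \dE\, \dN^{b}\, \dE .
\]
Two facing teeth miss each other exactly when an inequality holds between their lengths,
so two pairs of teeth test an equality.
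A finite automaton takes care of each row separately,
and self-avoidance takes care of the agreement between rows.
No tile set is needed, whether to encode the machine, to force a rectangle or to guide the walk.
The two theorems then come from two ways of adding a few states to the same automaton.

Several of the ideas involved are classical.
Undecidability for snakes of Wang tiles goes back to Ebbinghaus \cite{Ebb82};
see \cite{AB23} for an overview.
Replacing colors by bumps and dents along a path is the method of \cite{AKKR02, Kar02},
and a loop that zigzags through a rectangle is used by Durand \cite{Dur94}.
It is also known that one cannot decide whether a regular language of lattice walks
contains a simple curve or the contour of a polyomino \cite{Bea91, DH93, RS00},
so the undecidability expressed by Proposition~\ref{prop:zigzag} is not new.
(These attributions are from memory or from secondary sources;
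we have not compared our walk with the original constructions.)
Finally, the device of orienting the cells and unrolling a loop onto a line
is taken from \cite{JK12}.
Our contribution is the short explicit route from a machine to both theorems.

\section{Definitions}

\subsection{Patterns and substitutions}

The notions in this subsection and the next are those of \cite{JK12}.
Fix a finite alphabet $\mcA$.
A \emph{cell} $[p,t]$ has a \emph{position} $p \in \bbZ^2$ and a \emph{type} $t \in \mcA$.
A \emph{pattern} is a finite set of cells, no two of them in the same position.

A \emph{substitution} $\sigma$ consists of a pattern $\sbase(t)$ for each $t \in \mcA$,
and of finitely many \emph{rules} $(t,t',u) \mapsto v$
with $t,t' \in \mcA$ and $u,v \in \bbZ^2$.
It must be \emph{deterministic}: if one rule has left-hand side $(t,t',u)$,
then no other has left-hand side $(t,t',u)$ or $(t',t,-u)$.
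Given a rule $(t,t',u) \mapsto v$ and cells $c = [p,t]$ and $c' = [p+u,t']$,
we draw an \emph{arrow} $c \to c'$ and we set
\[
\srule(c,c') = v, \qquad \srule(c',c) = -v.
\]

Let $D$ be the set of the four unit vectors
$\dE = (1,0)$, $\dN = (0,1)$, $\dW = (-1,0)$, $\dS = (0,-1)$.
We call $\sigma$ \emph{domino-to-domino} if $u,v \in D$ in all its rules
and each $\sbase(t)$ is a single cell at the origin.

\subsection{Consistency and overlapping}

A \emph{path} of a pattern $P$ is a sequence $\gamma = (c_0, \ldots, c_n)$ of cells of $P$,
repetitions allowed, in which consecutive cells are joined by an arrow in either direction.
Its \emph{image vector} is $\ws(\gamma) = \sum_{i=1}^{n} \srule(c_{i-1},c_i)$.
A pattern is \emph{covered} if any two of its cells are joined by one of its paths.
The substitution $\sigma$ is
\begin{itemize}
\itemsep=0pt \parskip=0pt
\item \emph{consistent} if, in every covered pattern,
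the image vector of a path depends only on its first and last cells;
\item \emph{overlapping} if some covered pattern has a path $\gamma$
from a cell $[p,t]$ to a different cell $[p',t']$
such that $\sbase(t)$ and $\sbase(t') + \ws(\gamma)$ occupy a common position.
\end{itemize}
For a domino-to-domino substitution, the last condition just says that $\ws(\gamma) = 0$.

\begin{exam}
Let $\sbase(t) = \{[(0,0),t]\}$ for all $t$.
The rules $(1,1,\dE) \mapsto \dE$, $(2,2,\dE) \mapsto \dW$, $(1,2,\dN) \mapsto \dN$
are inconsistent:
the two shortest paths from the lower left to the upper right corner of
$\begin{smallmatrix} 2 & 2 \\ 1 & 1 \end{smallmatrix}$
have image vectors $(1,1)$ and $(-1,1)$.
The rules $(1,1,\dE) \mapsto \dE$, $(1,1,\dN) \mapsto \dE$ are consistent but overlapping,
because a step $\dE$ followed by a step $\dS$ has image vector $0$.
\end{exam}

\subsection{Walks and transducers}

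A \emph{walk} is a word $z = u_1 \cdots u_n$ over $D$.
Drawn from a point $p_0$, it visits the points $p_i = p_0 + u_1 + \cdots + u_i$,
and its \emph{displacement} is $p_n - p_0$.
It is \emph{self-avoiding} if $p_0, \ldots, p_n$ are distinct.
It is a \emph{polygon} if $n \geq 3$, $p_n = p_0$ and $p_0, \ldots, p_{n-1}$ are distinct.
The walk $\overline{z} = (-u_n) \cdots (-u_1)$ traces the same curve backwards.
If a set $L$ of walks is regular, then so is $\overline{L} = \{\overline{z} : z \in L\}$.

A \emph{transducer} is a finite set of states with transitions $q \trans{u}{v} q'$,
where $u,v \in D$, and with at most one transition for each triple $(q,u,q')$.
A \emph{run} is a nonempty sequence of consecutive transitions, starting anywhere.
Its letters $u$ form its \emph{input} and its letters $v$ form its \emph{output}.
A \emph{circuit} is a run that returns to its first state and whose input is a polygon.

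\section{Undecidability results}

Let $M$ be a Turing machine started on the first square of a blank, one-way infinite tape.
At each step it moves left or right (it gets stuck if it tries to leave the tape).
We say that $M$ \emph{halts} if it reaches its halting state.
This property is undecidable.

Number the tape symbols and the pairs (state, tape symbol) from $1$ to $k$,
keeping $0$ as an end marker.
A \emph{configuration} is any word of $0\,\{1,\ldots,k\}^*\,0$.
It is \emph{initial} if it has the form $0\,(q_0,\square)\,\square \cdots \square\,0$,
where $q_0$ is the starting state and $\square$ is the blank.
It is \emph{final} if it contains a pair whose state is the halting state.
An instruction ``in state $q$, on reading $a$, write $a'$ and enter $q'$''
gives, for each tape symbol $b$, the rewriting
\[
(q,a)\, b \rightsquigarrow a'\, (q',b)
\qquad \text{or} \qquad
b\, (q,a) \rightsquigarrow (q',b)\, a',
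\]
according as the move is to the right or to the left.
Write $w \vdash w'$ if the configuration $w'$ is equal to $w$
or is obtained from $w$ by one rewriting.
A halting computation uses finitely many squares,
so $M$ halts if and only if $\vdash$ leads from some initial configuration to a final one.

\subsection{Computations as self-avoiding walks}

For $a,b,x,y \in \{0,\ldots,k\}$, define the \emph{tooth} $T(a,b)$ and the \emph{block} $B(x,y)$ by
\[
T(a,b) = \dE\, \dN^{a}\, \dE\, \dS^{a+b}\, \dE\, \dN^{b}\, \dE,
\qquad
B(x,y) = T(y,\,k-x)\ T(k-y,\,x).
\]
A block has displacement $(8,0)$. It shows $x$ on its lower side and $y$ on its upper side.

\begin{prop}
\label{prop:block}
Draw $B(x,y)$ from $(0,0)$ and $B(x',y')$ from $(0,k+1)$.
The two walks are disjoint if and only if $y = x'$.
\end{prop}

\begin{proof}
Drawn from the origin, $T(a,b)$ occupies the heights
$\{0\}$, $[0,a]$, $[-b,a]$, $[-b,0]$, $\{0\}$ in columns $0,1,2,3,4$.
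Hence it misses a tooth $T(a',b')$ drawn $k+1$ units higher if and only if $a + b' \leq k$.
For the first teeth of the two blocks this reads $y \leq x'$,
and for the second teeth it reads $x' \leq y$.
\end{proof}

\begin{center}
\begin{tikzpicture}[x=3.5mm, y=3.5mm]
\block{0}{0}{1}{2}
\block{0}{4}{2}{3}
\node[left] at (0,0) {\small $B(1,2)$};
\node[left] at (0,4) {\small $B(2,3)$};
\block{17}{0}{1}{2}
\block{17}{4}{1}{3}
\node[left] at (17,0) {\small $B(1,2)$};
\node[left] at (17,4) {\small $B(1,3)$};
\fill[red] (19,2) circle (1mm);
\node at (29,2) {\small $(k=3)$};
\end{tikzpicture}
\end{center}

To configurations $w = x_1 \cdots x_\ell$ and $w' = y_1 \cdots y_\ell$
we associate the \emph{row}
$r(w,w') = B(x_1,y_1) \cdots B(x_\ell,y_\ell)$. Let
\[
R = \{r(w,w') : w \vdash w'\}, \quad
R_{\mathrm{init}} = \{r(w,w) : w \text{ initial}\}, \quad
R_{\mathrm{fin}} = \{r(w,w) : w \text{ final}\}.
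\]
These three languages are regular.
The last two are morphic images of regular languages, and
$R = B(0,0)\, X^* (Y \cup \{\varepsilon\})\, X^* B(0,0)$
for the finite sets $X = \{B(x,x) : 1 \leq x \leq k\}$ and
$Y = \{B(x_1,y_1)B(x_2,y_2) : x_1x_2 \rightsquigarrow y_1y_2\}$.
We join the rows by the \emph{riser} $U = \dN^{k+1}$ to obtain the regular language of zigzags
\[
Z \ = \ R_{\mathrm{init}}\, \big(U\, \overline{R}\, U\, R\big)^*\, U\, \overline{R_{\mathrm{fin}}}
\]
(see Figure~\ref{fig:zigzag}).
From $M$ we can compute a deterministic automaton $\mcZ$ that accepts $Z$
and in which every state lies on an accepting path.
We denote its initial state by $\iota$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.8mm, y=2.8mm]
\block{0}{0}{0}{0}  \block{8}{0}{2}{2}  \block{16}{0}{1}{1}  \block{24}{0}{0}{0}
\block{0}{4}{0}{0}  \block{8}{4}{2}{1}  \block{16}{4}{1}{3}  \block{24}{4}{0}{0}
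\block{0}{8}{0}{0}  \block{8}{8}{1}{1}  \block{16}{8}{3}{3}  \block{24}{8}{0}{0}
\block{0}{12}{0}{0} \block{8}{12}{1}{1} \block{16}{12}{3}{3} \block{24}{12}{0}{0}
\draw[thick] (32,0) -- (32,4);
\draw[thick] (0,4) -- (0,8);
\draw[thick] (32,8) -- (32,12);
\draw[thick, red, dashed] (0,12) -- (-1,12) -- (-1,0) -- (0,0);
\fill (0,0) circle (0.7mm);
\fill (0,12) circle (0.7mm);
\node[right] at (33,0)  {\small $r(0210,0210)$};
\node[right] at (33,4)  {\small $r(0210,0130)$};
\node[right] at (33,8)  {\small $r(0130,0130)$};
\node[right] at (33,12) {\small $r(0130,0130)$};
\end{tikzpicture}
\caption{A self-avoiding zigzag for $k=3$ and the toy rewriting $21 \rightsquigarrow 13$.
The dashed line is the return path used in Theorem~\ref{theo:cons}.}
\label{fig:zigzag}
\end{figure}

\begin{prop}
\label{prop:zigzag}
The language $Z$ and the automaton $\mcZ$ have the following properties.
\begin{enumerate}
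\itemsep=0pt \parskip=0pt
\item \label{item:sound}
If some $z \in Z$ is self-avoiding, then $M$ halts.
\item \label{item:complete}
If $M$ halts, then some $z \in Z$ is self-avoiding and, drawn from the origin,
stays in the closed right half-plane and ends at a point $(0,h)$ with $h > 0$.
\item \label{item:cycle}
No cycle of $\mcZ$ is labelled by a walk of displacement $0$.
\end{enumerate}
\end{prop}

\begin{proof}
A walk of $Z$ has the form
$z = r_0\, U\, \overline{r_1}\, U\, r_2 \cdots U\, \overline{r_n}$,
where $n$ is odd, $r_i = r(w_i,w_i')$, $w_i \vdash w_i'$,
$w_0 = w_0'$ is initial and $w_n = w_n'$ is final.
Draw it from the origin.
Each row is self-avoiding, and row $i$ stays within distance $k$ of the height $i(k+1)$.
So two rows can meet only if they are consecutive.
The inner points of the risers all have different heights.

(\ref{item:sound})
Rows $i$ and $i+1$ are joined by a riser at their right ends or at their left ends.
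Counting from that end, their blocks are stacked as in Proposition~\ref{prop:block}
until one of the rows stops.
If $z$ is self-avoiding, one of $w_i'$ and $w_{i+1}$ is therefore
a suffix or a prefix of the other.
A configuration has $0$ at both ends and nowhere else, so $w_i' = w_{i+1}$.
Thus $w_0 \vdash w_1 \vdash \cdots \vdash w_n$, and $M$ halts.

(\ref{item:complete})
If $M$ halts, we can choose $z$ with $w_i' = w_{i+1}$ for all $i < n$,
repeating configurations where necessary.
All of them have the same length $\ell$, so every row extends from column $0$ to column $8\ell$.
Consecutive rows are disjoint by Proposition~\ref{prop:block}.
The risers lie in columns $0$ and $8\ell$, which the rows touch only at their endpoints.
Hence $z$ is self-avoiding, and it ends at $(0, n(k+1))$.

(\ref{item:cycle})
A walk of $Z$ visits each point at most three times:
twice on rows and once inside a riser.
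Repeating a cycle of displacement $0$ within an accepting path
would give walks of $Z$ that visit a point arbitrarily often.
\end{proof}

\subsection{Transducers as substitutions}

We associate a domino-to-domino substitution $\sigma_\mcT$ with each transducer $\mcT$.
Its types are the triples $(d,q,e)$, where $q$ is a state, $d,e \in D$ and $e \neq -d$.
Think of a cell that is entered by the step $d$ and left by the step $e$.
The base rule is $t \mapsto \{[(0,0),t]\}$,
and each transition $q \trans{u}{v} q'$ gives the rules
\[
\big((d,q,u),\ (u,q',e),\ u\big) \ \mapsto \ v
\qquad \text{for all } d,e \in D \setminus \{-u\}.
\]
This substitution is deterministic:
a left-hand side $(t,t',u)$ determines its transition,
and $(t',t,-u)$ is not a left-hand side because $e \neq -u$.

\begin{prop}
\label{prop:trans}
Let $\mcT$ be a transducer.
\begin{enumerate}
\itemsep=0pt \parskip=0pt
\item \label{item:east}
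If all transitions have output $\dE$, then $\sigma_\mcT$ is non-overlapping,
and it is inconsistent if and only if $\mcT$ has a circuit.
\item \label{item:nocircuit}
If $\mcT$ has no circuit, then $\sigma_\mcT$ is consistent,
and it is overlapping if and only if some run has a self-avoiding input
and an output of displacement $0$.
\end{enumerate}
\end{prop}

\begin{proof}
A cell $[p,(d,q,e)]$ can receive an arrow only from position $p-d$
and can send one only to position $p+e$, and these two positions differ.
So a covered pattern with several cells is either a \emph{chain} $c_0 \to \cdots \to c_n$
or a \emph{ring} $c_0 \to \cdots \to c_n = c_0$ with $n \geq 3$, and it has no other arrows.
The arrows of a chain spell a run with self-avoiding input, and those of a ring spell a circuit.

Conversely, take a run of either kind, with states $q_0, \ldots, q_n$
and with input $u_1 \cdots u_n$ visiting $p_0, \ldots, p_n$.
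The cells $c_i = [p_i,(u_i,q_i,u_{i+1})]$ form a covered pattern
in which $c_0 \to \cdots \to c_n$ spells this run.
Here we put $(u_0,u_{n+1}) = (u_1,u_n)$ for a self-avoiding input,
and $(u_0,u_{n+1}) = (u_n,u_1)$ for a circuit.

In a chain with output $v_1 \cdots v_n$,
every path from $c_i$ to $c_j$ with $i \leq j$ has image vector $v_{i+1} + \cdots + v_j$,
since steps back and forth cancel.
So chains never cause inconsistency,
and they cause an overlap exactly when one of these nonempty sums is $0$.
This proves (\ref{item:nocircuit}).

Suppose now that all outputs are $\dE$. Then chains cause no overlap.
In a ring of $n$ cells, the image vector of a path from $c_i$ to $c_j$
has first coordinate congruent to $j-i$ modulo $n$, so rings cause no overlap either.
But every ring causes inconsistency,
because the two ways round from $c_0$ to $c_1$ have image vectors $(1,0)$ and $(1-n,0)$.
This proves (\ref{item:east}).
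\end{proof}

\subsection{Undecidability of consistency}

\begin{theo}
\label{theo:cons}
Consistency is undecidable for two-dimensional substitutions,
even for those that are domino-to-domino and non-overlapping.
\end{theo}

\begin{proof}
Give every transition of $\mcZ$ the output $\dE$.
Add one state $\rho$ and the transitions
\[
f \trans{\dW}{\dE} \rho \quad (f \text{ accepting}),
\qquad
\rho \trans{\dS}{\dE} \rho,
\qquad
\rho \trans{\dE}{\dE} \iota.
\]
By Proposition~\ref{prop:trans}(\ref{item:east}),
it is enough to show that this transducer has a circuit if and only if $M$ halts.

If $M$ halts, take $z$ and $h$ from Proposition~\ref{prop:zigzag}(\ref{item:complete}).
Then $\dE\, z\, \dW\, \dS^h$ is a polygon, and it is the input of a run from $\rho$ to $\rho$.

Conversely, a circuit cannot stay inside $\mcZ$,
by Proposition~\ref{prop:zigzag}(\ref{item:cycle}),
and it cannot stay at $\rho$, where it would only move south.
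After a cyclic shift, its input therefore begins with $\dE\, z\, \dW$ for some $z \in Z$.
As the input is a polygon, $z$ is self-avoiding,
and $M$ halts by Proposition~\ref{prop:zigzag}(\ref{item:sound}).
\end{proof}

\subsection{Undecidability of overlapping}

This time we leave the input open and let the output close up.

\begin{theo}
\label{theo:over}
Overlapping is undecidable for two-dimensional substitutions,
even for those that are domino-to-domino and consistent.
\end{theo}

\begin{proof}
Again give every transition of $\mcZ$ the output $\dE$.
Add states $\beta_0, \ldots, \beta_4$ and, for $f$ accepting, the transitions
\[
\beta_0 \trans{\dE}{\dS} \iota,
\qquad
f \trans{\dW}{\dN} \beta_1 \trans{\dW}{\dN} \beta_2
  \trans{\dW}{\dW} \beta_3 \trans{\dW}{\dS} \beta_4,
\qquad
\beta_3 \trans{\dW}{\dW} \beta_3.
\]
A run that returns to its first state stays inside $\mcZ$ or stays at $\beta_3$.
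So there is no circuit, by Proposition~\ref{prop:zigzag}(\ref{item:cycle}),
and Proposition~\ref{prop:trans}(\ref{item:nocircuit}) applies.

Every run is part of a run from $\beta_0$ to $\beta_4$. The latter runs have
\[
\text{input} \quad \dE\, z\, \dW^{m+3}
\qquad \text{and output} \quad \dS\, \dE^{|z|}\, \dN\, \dN\, \dW^{m}\, \dS,
\qquad z \in Z,\ m \geq 1.
\]
Drawn from $(0,1)$, this output visits distinct points at height $0$,
distinct points at height $2$,
and the three points $(0,1)$, $(|z|,1)$, $(|z|-m,1)$ at height $1$.
Only its first and last points can coincide.
Hence a run has an output of displacement $0$ if and only if
it goes from $\beta_0$ to $\beta_4$ and $m = |z|$.

It follows that the substitution is overlapping if and only if
$\dE\, z\, \dW^{|z|+3}$ is self-avoiding for some $z \in Z$.
By Proposition~\ref{prop:zigzag}(\ref{item:sound}) and (\ref{item:complete}),
this happens if and only if $M$ halts.
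\end{proof}

\begin{rema}
Both theorems hold in every dimension $d \geq 2$.
Indeed, if we read the same rules in $\bbZ^2 \times \{0\}^{d-2}$,
then every covered pattern lies in a translate of this plane.
\end{rema}

\begin{rema}
The tiling theorem used in \cite{JK12} is a by-product of the proof.
In the transducer of Theorem~\ref{theo:cons},
take two consecutive transitions $\tau, \tau'$ with inputs $u$ and $u' \neq -u$.
Form a Wang tile with color $\tau$ on the side facing $-u$ and color $\tau'$ on the side facing $u'$,
and color each other side by its own direction, so that it matches nothing.
The simple cycles of such tiles in which consecutive tiles match
correspond to the circuits, so their existence is undecidable.
\end{rema}

\section{Conclusion and open problems}

Both undecidability results come from a single observation:
a walk produced by a finite automaton can compare two words merely by avoiding itself.
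The algorithms given in \cite{JK12} for domino-complete substitutions
are independent of these results, and we have not revisited them.
Our construction leaves two questions unanswered.
\begin{itemize}
\itemsep=0pt \parskip=0pt
\item
The alphabet of our substitutions grows with $M$.
If arbitrary vectors are allowed in the rules,
for which fixed alphabet sizes is consistency undecidable?
\item
We apply a substitution only once.
Can zigzags also be used for the problems on iterated substitutions listed in \cite{JK12},
such as consistency in the primitive case?
\end{itemize}

\end{document}
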